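\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}

\title[Separation dichotomy and self-similar gelation]{Separation dichotomy and self-similar gelation\\ for the coagulation equation with diagonal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Smoluchowski's coagulation equation with the diagonal kernel of homogeneity $\gamma>1$. Its self-similar profiles solve a scalar delay equation with a free exponent. We first show that a positive profile either stays away from zero at infinity or has an exponential tail. From this dichotomy we deduce, for every $\gamma>1$, a conjecture of Leyvraz: exactly one exponent gives a positive, exponentially decaying profile. Existence was previously known for large $\gamma$, with local uniqueness only. As an application, we prove the scaling hypothesis for this model. Every nonzero solution on the sizes $1,2,4,\dots$ with a finite initial moment of order $\gamma$ approaches this profile at its gelation time.
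\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

We consider the coagulation equation
\begin{equation}\label{smol}
\partial_t f(\xi,t)=\frac14\Big(\frac\xi2\Big)^{\gamma+1}f(\xi/2,t)^2-\xi^{\gamma+1}f(\xi,t)^2,\qquad \gamma>1,
\end{equation}
in which only clusters of equal size merge. Its solutions lose mass in finite time, a phenomenon called gelation \cite{BP}. Our aim is to find the self-similar solution that governs the onset of gelation. In Section \ref{app} we prove that other solutions converge to it.

Following \cite{BNV,Ley}, we look for solutions
$$
f(\xi,t)=\xi^{-\tau}H\big(\xi^{1/b}(T-t)\big),\qquad \tau=1+\gamma-1/b .
$$
The exponent $b>0$ is not fixed by dimensional analysis. Put
$$
\theta=2^{\gamma-1},\quad \kappa=\frac1{\theta-1},\quad d=\frac{\ln2}{b},\quad q=e^d,\quad \sigma=\frac{\theta}{q^2},\quad d_0=\frac12\ln\theta .
$$
After normalizing the amplitude, we obtain
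\begin{equation}\label{H}
H'(y)=H(y)^2-\sigma H(y/q)^2,\qquad H(0)=1 .
\end{equation}
Equivalently, $\varphi(z)=\varphi_d(z):=e^zH(e^z)$ solves
\begin{equation}\label{phi}
\varphi'(z)=\varphi(z)+\varphi(z)^2-\theta\varphi(z-d)^2,\qquad \varphi(z)\sim e^z\ \text{ as } z\to-\infty .
\end{equation}
The equilibria of this equation are $0$ and $\kappa$. The scaled cluster size is $y^b=e^{bz}$, so an exponential tail means decay like $\exp(-cy^b)$.

We use one known fact about \eqref{H}, see \cite[Lemma 2.1]{BNV} and \cite{Ley}.

\begin{proposition}\label{known}
Problem \eqref{H} has a solution which is analytic near $y=0$. If $d<d_0$, that is $\sigma>1$, this solution can be continued as long as it is positive. On that interval it decreases and $H(y)\le(1+(\sigma-1)y)^{-1}$.
\end{proposition}

Thus $\varphi\le K:=(\sigma-1)^{-1}$ up to its first zero. By Gronwall's inequality, the solution of \eqref{H} is unique and depends continuously on $d$, in $C^1$ on compact intervals of existence. By the method of steps, it is analytic. For $d=d_0$ we have $H\equiv1$. For $d>d_0$ the function $H$ increases, since $H'(0)>0$ and $H'$ cannot have a first zero. Hence only $d\in(0,d_0)$ can give a decaying profile.

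Leyvraz \cite{Ley} made the following conjecture, which we quote in the form given in \cite[Section 1.2]{BNV}.

\begin{itemize}
\item[\bf(L)] For every $\gamma>1$ there is exactly one $b$ for which the profile is non-negative and has an exponential tail.
\end{itemize}

The closest earlier work is by Bonacini, Niethammer and Vel\'azquez \cite{BNV}. For sufficiently large $\gamma$, they found such an exponent by the implicit function theorem, and showed that it is unique in a neighbourhood of $b=1$. They also proved that $\varphi$ changes sign for $d$ close to $d_0$, and that $\varphi(+\infty)=\kappa$ for small $d$. They expected a single critical exponent to separate the sign-changing solutions from those bounded away from zero. The obstacle they identified for a shooting argument is that $\kappa$ becomes unstable as $d$ grows, and the solutions oscillate. For other gelling kernels, see \cite{MP} on the solvable kernel $\xi\eta$ and \cite{BF} on its perturbations.

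We follow the scheme that Gomez, Prado and Trofimchuk \cite{GPT} developed for monostable convolution equations. One first proves that a bounded positive solution is either separated from zero or decays exponentially. Persistence and existence are then derived from this dichotomy, without determining the long-time dynamics of the persistent solutions. The delayed feedback in \eqref{phi} is negative, so the theorems of \cite{GPT} do not apply, and each step needs its own proof.

We call $\varphi$ \emph{unimodal} if it has exactly one critical point, a maximum, to the left of its first zero (on $\R$, if it has no zero). Our first result is the dichotomy.

\begin{theorem}\label{T1}
Let $0<d<d_0$. If $\varphi$ is positive on $\R$, then either $\liminf_{z\to+\infty}\varphi(z)>0$, or $\varphi$ is unimodal and
\begin{equation}\label{upper}
\varphi(z)\le C\exp(-ce^{bz}),\qquad z\in\R,
\end{equation}
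for some $c,C>0$. If $\varphi$ has a zero, then it is unimodal.
\end{theorem}

Accordingly, $(0,d_0)$ splits into three disjoint sets. We write $d\in\cP$ if $\varphi_d$ is positive and separated from zero at $+\infty$, $d\in\cD$ if it is positive and satisfies \eqref{upper}, and $d\in\cZ$ if it has a zero. The next theorem shows that persistence survives a change of the delay, whether or not $\kappa$ is stable.

\begin{theorem}\label{T2}
The set $\cP$ is open and non-empty. If $d_1\in\cP\cup\cD$, then $(0,d_1)\subset\cP$.
\end{theorem}

The proof of openness uses a second idea from \cite{GPT}. There, pulses are excluded because all real characteristic roots have the same sign. Here the characteristic function at $\kappa$,
$$
\chi(\lambda)=\lambda-1-2\kappa+2\theta\kappa e^{-\lambda d},
$$
is convex and $\chi(0)=1$, so its real zeros also have one sign. This suggests that unimodal solutions cannot linger near $\kappa$ for arbitrarily long and then leave. We prove it by integrating the equation, as in the last step of \cite[Section 2]{GPT}.

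Our third result settles the conjecture.

\begin{theorem}\label{T3}
For every $\gamma>1$ there is $\bar d\in(0,d_0)$ such that
$$
\cP=(0,\bar d),\qquad \cD=\{\bar d\},\qquad \cZ=(\bar d,d_0).
$$
For $d\in\cZ$ the profile changes sign. For $d=\bar d$ and $b=\ln2/\bar d$, there are $c,C>0$ with
\begin{equation}\label{two}
C^{-1}e^{-Cy^b}\le H(y)\le Ce^{-cy^b},\qquad y\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}
Conjecture {\bf(L)} holds for all $\gamma>1$. The selected exponent satisfies $(\gamma+3)/2<\tau<\gamma+1$.
\end{corollary}

\begin{remark}
The dynamics selects the same profile. Consider \eqref{smol} on the sizes $\xi=2^n$, $n\ge0$, with nonzero data $0\le f(\xi,0)=o(\xi^{-\gamma-1})$. Theorem \ref{T4} below shows that, for some $A>0$,
$$
f(\xi,t)=A\xi^{-\tau}\big[H\big(A\xi^{1/b}(T-t)\big)+o(1)\big],\qquad \xi\to\infty,
$$
uniformly in $t$ up to the gelation time $T$. We know of no earlier result of this kind for \eqref{smol}, for any $\gamma>1$.
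\end{remark}

Section \ref{dich} contains the proof of the dichotomy. Section \ref{pers} begins with two lemmas on the time-dependent problem and then proves Theorem \ref{T2}. Theorem \ref{T3} is proved in Section \ref{exist}, and convergence to self-similar form in Section \ref{app}. An auxiliary comparison solution is constructed in the Appendix. The letters $c,C$ denote positive constants that may change from line to line.

\section{Proof of the dichotomy (Theorem \ref{T1})}\label{dich}

Let $\omega\le+\infty$ be the first zero of $\varphi$. Steps 1 and 2 use the phase-plane method for slowly oscillating solutions, which goes back to Kaplan and Yorke \cite{KY}; see also \cite{MS}.

\medskip
1. Suppose that on a left half-line, or on $\R$,
$$
w'(z)=p(z)w(z)-r(z)w(z-d),
$$
where $p,r$ are continuous, $r>0$, and $w>0$ near $-\infty$. We claim that the zeros of $w$ are simple and more than $d$ apart.

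Indeed, let $w(z_0)=0$ and, say, $w>0$ on $[z_0-d,z_0)$. Then $w'(z_0)<0$, and $we^{-\int p}$ strictly decreases on $[z_0,z_0+d]$. So the next zero, if there is one, exceeds $z_0+d$, and $w<0$ on the interval of length $d$ before it. The claim follows by induction.

The claim applies to $w=\varphi'$ on $(-\infty,\omega)$. Hence the critical points of $\varphi$ are non-degenerate and do not accumulate. They are alternately maxima and minima, starting with a maximum. The claim also applies to $w=\varphi(\cdot+a)-\varphi$ on $(-\infty,\omega-a)$, for every $a>0$. Hence the curve $z\mapsto(\varphi(z),\varphi'(z))$, $z<\omega$, does not intersect itself.

\medskip
2. Suppose that $\varphi$ has at least two critical points in $(-\infty,\omega)$, and let $z_1<z_2$ be the first two. Put $M=\varphi(z_1)$ and $m=\varphi(z_2)>0$. The part $z\le z_1$ of the curve is a graph $\varphi'=R_+(\varphi)$ over $(0,M]$, where $R_+>0$ on $(0,M)$ and $R_+(M)=0$. The part $z_1\le z\le z_2$ is a graph $\varphi'=R_-(\varphi)$ over $[m,M]$, where $R_-<0$ on $(m,M)$ and $R_-(m)=0$.

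Consider a later increasing arc that starts at a minimum with value in $[m,M)$. It starts below the graph of $R_+$. If it reached the level $M$, we would have $\varphi'\ge0=R_+(M)$ there, so the arc would meet that graph. This is impossible by Step 1. In the same way, a later decreasing arc that starts at a maximum with value in $(m,M)$ cannot reach the level $m$.

By induction, $m\le\varphi<M$ on $[z_2,\omega)$. Therefore $\omega=+\infty$ and $\liminf_{z\to+\infty}\varphi(z)\ge m$.

\medskip
3. Suppose now that $\varphi$ has at most one critical point in $(-\infty,\omega)$. If $\omega$ is finite, then $\varphi$ is unimodal. If $\omega=+\infty$, then $\varphi$ is bounded and eventually monotone, so it tends to $\kappa$ or to $0$.

In the last case $\varphi$ is unimodal. To the right of its maximum we have $\varphi'<0$, and \eqref{phi} gives
$$
\theta\varphi(z)\le\big(\theta\varphi(z-d)\big)^2 .
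$$
Choose $z_0$ in this region with $\theta\varphi(z_0)\le e^{-1}$. Then $\theta\varphi(z_0+kd)\le\exp(-2^k)$ for all $k\ge0$. Since $\varphi$ decreases there and $2^{z/d}=e^{bz}$, we obtain \eqref{upper}. \hfill$\square$

\medskip
At the maximum of a unimodal solution, $\varphi+\varphi^2=\theta\varphi(\cdot-d)^2<\theta\varphi^2$. Consequently,
\begin{equation}\label{max}
\max_{z<\omega}\varphi_d(z)>\kappa\qquad\text{for } d\in\cD\cup\cZ .
\end{equation}

\section{The persistence property}\label{pers}

\subsection{The dyadic system}
If $f$ solves \eqref{smol}, then $u_n(t)=2^{n(\gamma+1)}f(2^n,t)$ satisfies
\begin{equation}\label{lat}
\dot u_n=\theta u_{n-1}^2-u_n^2\quad(n\ge1),\qquad \dot u_0\ge-u_0^2 .
\end{equation}
Solutions of \eqref{lat} are always understood to be non-negative. If $(u_n)_{n\ge0}$ is a solution, so is $(u_{N+n})_{n\ge0}$. For $d\in\cP\cup\cD$, $A>0$ and $T\in\R$, we have the self-similar solutions
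\begin{equation}\label{PA}
P_n^A(t)=Aq^nH\big(Aq^n(T-t)\big),\qquad t\le T .
\end{equation}
They increase in $t$ and satisfy $(T-t)P_n^A(t)\le K$.

\begin{lemma}\label{est}
Let $u$ solve \eqref{lat} on $[t_0,t_0+h]$, where $h>0$.
\begin{itemize}
\item[(i)] If the $u_n$ are uniformly bounded on this interval, then $hu_n(t_0)\le C_\theta$ for all $n$, where $C_\theta$ depends only on $\theta$.
\item[(ii)] If $h\le1$, $0<\varepsilon\le1$ and $u_n(t_0)\ge\varepsilon$, then $u_{n+k}(t_0+h)\ge(h\varepsilon/32)^{2^k}$ for all $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to take $n=0$.

(i) Let $r=\theta^{-1/2}$ and $M=\sum_kr^ku_k$. By the Cauchy--Schwarz inequality,
$$
\dot M\ge(\theta r-1)\sum_kr^ku_k^2\ge(\theta r-1)(1-r)M^2 .
$$
As $M$ stays finite, $hM(t_0)\le[(\theta r-1)(1-r)]^{-1}$.

(ii) Put $\varepsilon_0=\varepsilon$ and $\varepsilon_{k+1}=2^{-k-4}h\varepsilon_k^2$. Suppose that $u_k\ge\varepsilon_k$ at some time not later than $t_0+(1-2^{-k})h$. Since $\dot u_k\ge-u_k^2$, we have $u_k\ge\varepsilon_k/2$ from that time until $t_0+h$. During this period, $\dot u_{k+1}\ge\varepsilon_k^2/8$ whenever $u_{k+1}\le\varepsilon_{k+1}$. So $u_{k+1}$ reaches $\varepsilon_{k+1}$ within a further time $2^{-k-1}h$.

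By induction, $u_k(t_0+h)\ge\varepsilon_k/2\ge a_k:=2^{-k-5}h\varepsilon_k$. Finally, $a_0=h\varepsilon/32$ and $a_{k+1}=a_k^2$.
\end{proof}

Apply (ii) to $P^1$ on $[T-2,T-1]$. This gives $q^kH(q^k)\ge e^{-C2^k}$. Since $H$ decreases and $q^b=2$, we get
\begin{equation}\label{lower}
H(y)\ge C^{-1}e^{-Cy^b},\quad y\ge0,\qquad\text{for each } d\in\cP\cup\cD .
\end{equation}

The difference $w_n=u_n-\tilde u_n$ of two solutions satisfies
$$
\dot w_n=-(u_n+\tilde u_n)w_n+\theta(u_{n-1}+\tilde u_{n-1})w_{n-1},\qquad n\ge1 .
$$
So the next lemma applies to the pair $(w,\hat w)=(w_n,w_{n-1})$. It is an elementary form of Sturm's principle on the number of zeros; compare \cite{Sm}. We say that $w$ is \emph{of type $(+,-)$} if there are no $t'<t''$ with $w(t')<0<w(t'')$. We denote by $S(w)$ the number of strict sign changes of $w$.

\begin{lemma}\label{sign}
Let $\dot w=-pw+r\hat w$ on $[t_0,t_1]$, where $p,r,\hat w$ are continuous and $r\ge0$.
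\begin{itemize}
\item[(i)] If $w(t_0)>0$ and $\hat w\ge0$, then $w>0$.
\item[(ii)] If $w(t_0)>0$ and $\hat w$ is of type $(+,-)$, then $w$ is of type $(+,-)$.
\item[(iii)] If $w(t_0)\hat w(t_0)>0$, then $S(w)\le S(\hat w)$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $we^{\int p}$ is $re^{\int p}\hat w$, which gives (i). By the mean value theorem, if $t'<t''$ and $w(t')w(t'')<0$, then $\hat w$ has the sign of $w(t'')$ somewhere in $(t',t'')$. Apply this to successive points, beginning with $t_0$, at which $w$ has alternating signs. This gives (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Put $v=\varphi-\kappa$ and
$$
E(z)=v(z)-\theta\int_{z-d}^z(\varphi(s)+\kappa)v(s)\,ds .
$$
Then \eqref{phi} takes the form
\begin{equation}\label{E}
E'(z)=-\kappa^{-1}\varphi(z)v(z).
\end{equation}
If $\varphi$ is positive on $\R$, then $E$ is bounded. Hence
\begin{equation}\label{linf}
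\liminf_{z\to+\infty}\varphi_d(z)\le\kappa\qquad\text{for } d\in\cP\cup\cD .
\end{equation}

\medskip
1. \emph{Small delays belong to $\cP$.} Let $d\in\cD\cup\cZ$. By \eqref{max}, $\varphi$ decreases through $\kappa$ at some point $z'$, and $E(z')\ge-\theta dK^2$. By \eqref{E}, $E$ increases on $(z',\omega)$. Its limit at $\omega$ is at most $-\kappa+\theta d\kappa^2$. Therefore
$$
\kappa\le\theta d(K^2+\kappa^2).
$$
This fails for small $d$, because $K\to\kappa$ as $d\to0$.

\medskip
2. \emph{A monotone approach to $\kappa$ forces $\chi'(0)=1-2\theta\kappa d>0$.} Let $d\in\cP$, and suppose that $\varphi$ has no local minimum. By Section \ref{dich}, $v$ eventually has one sign and $|v|$ strictly decreases to $0$. Integrating \eqref{E} over $(z,+\infty)$, we obtain for large $z$ an equation with a positive kernel:
\begin{equation}\label{conv}
|v(z)|=\theta\int_{z-d}^z(\varphi+\kappa)|v|\,ds+\kappa^{-1}\int_z^{+\infty}\varphi|v|\,ds .
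\end{equation}

Assume that $2\theta\kappa d\ge1$. The first term on the right is then at least $(\frac12-o(1))|v(z-d/2)|$. Hence $|v(z+d/2)|\ge|v(z)|/3$ for large $z$, and the second term is at least $(\frac d6-o(1))|v(z)|$. But the first term is also at least $(1-o(1))|v(z)|$. This contradicts \eqref{conv}.

\medskip
3. \emph{The set $\cP$ is open.} Let $d\in\cP$. If $\varphi_d$ has a local minimum, then $\varphi_d'$ takes a negative value and later a positive one. For $d'$ near $d$, the same happens to $\varphi_{d'}'$ before the first zero of $\varphi_{d'}$. So $\varphi_{d'}$ is not unimodal, and $d'\in\cP$ by Theorem \ref{T1}.

Otherwise Step 2 applies. Choose $\delta\in(0,\kappa)$ and $\rho<1$ such that $\theta(2\kappa+\delta)d'\le\rho$ for all $d'$ near $d$. Put $L=(1+\rho)/(1-\rho)$, and fix $\eta>0$ with $L^3\eta<\delta$. Since $\varphi_d(+\infty)=\kappa$, there is $z_*$ such that, for all $d'$ near $d$,
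$$
\varphi_{d'}>0\ \text{ on }(-\infty,z_*],\qquad |\varphi_{d'}-\kappa|\le\eta\ \text{ on }[z_*-d',z_*].
$$

Suppose that such a $d'$ is not in $\cP$, and let $v,E$ now refer to $d'$. There is a first point $z^*>z_*$ with $|v(z^*)|=\delta$. As $\varphi_{d'}$ is unimodal, $[z_*,z^*]$ splits into at most three intervals $[z',z'']$ on each of which $v$ has a constant sign $\varsigma$. Set $N(z)=\max_{[z_*-d',z]}|v|$. By \eqref{E}, $\varsigma E$ does not increase on $[z',z'']$. So on this interval
$$
|v(z)|\le\varsigma E(z)+\rho N(z'')\le(1+\rho)N(z')+\rho N(z'').
$$
It follows that $N(z'')\le LN(z')$. Hence $\delta\le L^3\eta$, a contradiction.

\medskip
4. \emph{Comparison of two delays.} Suppose that $d_2<d_1$, $d_1\in\cP\cup\cD$ and $d_2\in\cD\cup\cZ$. We mark the objects related to $d_i$ by the index $i$, so that $q_1>q_2$ and $b_1<b_2$. Let $z_2$ be the maximum point of $\varphi_2$. Fix $z_1$ such that $\varphi_1$ increases on $(-\infty,z_1]$. For $0<A<1$ and $n\ge0$, define
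$$
w_n(t)=Aq_1^nH_1(-Aq_1^nt)-q_2^nH_2(-q_2^nt),\qquad t\in I_n:=(-e^{\omega_2}q_2^{-n},0].
$$
Both terms are positive on $I_n$, and $I_n\subset I_{n-1}$. Moreover, $w_n>0$ near the left end of $I_n$. This is clear if $\omega_2$ is finite. Otherwise it follows from \eqref{upper}, \eqref{lower} and $b_1<b_2$.

We claim that $w_0$ is of type $(+,-)$ for all small $A$. With $t=-e^z$, its sign is that of
$$
W(z)=\varphi_1(z+\ln A)-\varphi_2(z),\qquad z<\omega_2 .
$$
If $A<H_2(e^{z_2})$, then $W<0$ for $z\le z_2$. For $z_2\le z\le z_1-\ln A$, the function $W$ increases. For small $A$, the range $z\ge z_1-\ln A$ occurs only if $\omega_2=+\infty$. In that range $y=e^z\ge e^{z_1}/A$ is large, and \eqref{upper}, \eqref{lower} give
$$
AH_1(Ay)\ge e^{z_1}y^{-1}H_1(y)>H_2(y).
$$
So $W>0$ there. Since $t$ decreases as $z$ increases, the claim follows. By Lemma \ref{sign}(ii), every $w_n$ is of type $(+,-)$ on $I_n$.

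By \eqref{max} and \eqref{linf}, there is $\zeta>z_2$ with $\varphi_1(\zeta)<\varphi_2(z_2)$. Take $n$ so large that $A:=e^{\zeta-z_2}(q_2/q_1)^n$ is small in the above sense. At $t'=-e^{z_2}q_2^{-n}\in I_n$ we have
$$
|t'|\,w_n(t')=\varphi_1(\zeta)-\varphi_2(z_2)<0,\qquad\text{whereas}\qquad w_n(0)=q_2^n(e^{\zeta-z_2}-1)>0 .
$$
So $w_n$ is not of type $(+,-)$. This contradiction completes the proof. \hfill$\square$

\section{Proof of existence and uniqueness (Theorem \ref{T3})}\label{exist}

1. If $d\in\cZ$ and $Y$ is the first zero of $H$, then $H'(Y)=-\sigma H(Y/q)^2<0$. So $H$ changes sign. By continuous dependence, $\cZ$ is open.

\medskip
2. Let $d\in\cP\cup\cD$. Apply Lemma \ref{est}(i) to $P^1$ on $[T-y,T-\eta]$, and let $\eta\to0$. We obtain $yH(y)\le C_\theta$ for all $y>0$, with a constant independent of $d$. On the other hand, $H\to1$ locally uniformly as $d\to d_0$. Hence all $d$ close to $d_0$ belong to $\cZ$. (This fact was first proved, in a different way, in \cite[Proposition 2.2]{BNV}.)

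\medskip
3. The sets $\cP$ and $\cZ$ are disjoint, open and non-empty. They cannot cover the interval $(0,d_0)$, so by Theorem \ref{T1} there is $\bar d\in\cD$.

Theorem \ref{T2} gives $(0,\bar d)\subset\cP$. If some $d_1>\bar d$ belonged to $\cP\cup\cD$, the same theorem would give $\bar d\in\cP$. Therefore $(\bar d,d_0)\subset\cZ$. Finally, \eqref{two} follows from \eqref{upper} and \eqref{lower}. \hfill$\square$

\section{Application: the scaling hypothesis}\label{app}

From now on $d=\bar d$, and $H,\varphi,q,b$ refer to this value.

Equation \eqref{smol} couples only those sizes whose ratio is a power of $2$. Different families of such sizes evolve independently, so we study one of them. This is the discrete model of \cite{BP,Ley}:
\begin{equation}\label{cauchy}
\dot u_n=\theta u_{n-1}^2-u_n^2\quad(n\ge0),\qquad u_{-1}=0,\qquad u_n(0)\ge0 .
\end{equation}
The concentration of clusters of size $2^n$ is $2^{-n\gamma}u_n$. So the mass is $\sum\theta^{-n}u_n$, and the moment of order $\gamma$ is $\sum u_n$. The system is triangular, and each $u_n$ is non-negative and analytic on $[0,+\infty)$.

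For bounded data, \eqref{cauchy} is an ordinary differential equation in $\ell^\infty$. Let $T>0$ be its maximal existence time. Then the $u_n$ are uniformly bounded on $[0,t]$ if and only if $t<T$. For nonzero data, $T$ is finite by Lemma \ref{est}(i). The closed subspace of sequences tending to zero is invariant on $[0,T)$.

\begin{theorem}\label{T4}
Let $\gamma>1$. Suppose that the $u_n(0)$ are not all zero and that $u_n(0)\to0$. Then there is $A\in(0,+\infty)$ such that
\begin{equation}\label{scal}
\lim_{n\to\infty}\ \sup_{0\le t\le T}\Big|\frac{u_n(t)}{Aq^n}-H\big(Aq^n(T-t)\big)\Big|=0 .
\end{equation}
Moreover, $T$ is the gelation time: the mass is constant on $[0,T]$ and is strictly smaller at every later time.
\end{theorem}

\begin{proof}
After shifting the index, we may assume that $u_0(0)>0$. Put $t_0=\min\{1,T/2\}$. By Lemma \ref{est}(ii),
\begin{equation}\label{seed}
u_n(t_0)\ge e^{-C2^n},\qquad n\ge0 .
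\end{equation}
We compare $u$ with the solutions \eqref{PA} that have the same blow-up time $T$. Note that $P_n^A(T)=Aq^n$.

\medskip
1. \emph{The sequence $q^{-n}u_n(T)$ is bounded.} By \eqref{upper},
$$
P_n^A(t)\le\frac{C}{T-t}\exp\big(-c\,2^nA^b(T-t)^b\big).
$$
In view of \eqref{seed}, we can fix $A$ so large that
\begin{equation}\label{margin}
P_n^A(t)<u_n(t_0)\qquad\text{for all } n\ge0,\quad t_0\le t\le(t_0+T)/2 .
\end{equation}
Let $w_n=u_n-P_n^A$ on $[t_0,T]$. The function $w_0$ decreases, so it is of type $(+,-)$. By Lemma \ref{sign}(ii), every $w_n$ is of this type.

Suppose that $w_n(T)>0$ for some $n$. Then $w_n\ge0$, and hence $w_{n+1}>0$ on $[t_0,T]$. So, for small $\eta>0$, the inequality
$$
u_k(t)>P_k^A(t+\eta),\qquad t_0\le t\le T-\eta,
$$
holds for $k=n+1$. By \eqref{margin} and Lemma \ref{sign}(i), it holds for all $k>n$. This gives $u_k(T-\eta)>Aq^k$, contrary to the definition of $T$. Therefore $u_n(T)\le Aq^n$ for all $n$.

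\medskip
2. \emph{The sequence $q^{-n}u_n(T)$ is separated from zero.} We have $0<u_n(t_0)\to0$. So there are indices $N$ for which
$$
\varepsilon:=u_N(t_0)=\max_{n\ge N}u_n(t_0)
$$
is as small as we wish. Let $Q$ be the solution given by Lemma \ref{barrier} of the Appendix with $a=\varepsilon/\sqrt q$, and put $w_n=Q_n-u_{N+n}$ on $[t_0,T]$. For small $\varepsilon$,
$$
u_N\ge\frac{\varepsilon}{1+\varepsilon T}>a\ge Q_0\quad\text{on }[t_0,T],
$$
so $w_0<0$. Furthermore,
\begin{equation}\label{margin2}
Q_n(t)>\varepsilon\ge u_{N+n}(t_0)\qquad\text{for all } n\ge1,\quad 0\le t\le T .
\end{equation}
Hence every $w_n$ is of type $(+,-)$.

Suppose that $w_n(T)>0$ for some $n$. As before, $w_{n+1}>0$ on $[t_0,T]$. So, for small $\eta\in(0,t_0)$, the inequality
$$
u_{N+k}(t)<Q_k(t-\eta),\qquad t_0\le t\le T+\eta,
$$
holds for $k=n+1$. By \eqref{margin2} and Lemma \ref{sign}(i), it holds for all $k>n$. Then Lemma \ref{barrier}(iii) shows that the $u_k$ are uniformly bounded on $[0,T]$, which is false. Therefore $u_{N+n}(T)\ge Q_n(T)\ge aq^n/2$ for all $n$.

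\medskip
3. \emph{The sequence $q^{-n}u_n(T)$ converges.} We adapt Matano's method of deducing convergence from a count of sign changes \cite{Ma}. Suppose that
$$
\liminf_{n\to\infty}q^{-n}u_n(T)<A_1<A_2<\limsup_{n\to\infty}q^{-n}u_n(T).
$$
Fix $i\in\{1,2\}$ and $t'\in(0,T)$, and let $w_n=u_n-P_n^{A_i}$ on $[t',T]$.

Assume that the numbers $w_n(t')$ have one strict sign for all large $n$. For such $n$, $S(w_n)$ is finite by analyticity and non-increasing by Lemma \ref{sign}(iii). So it is eventually constant. The sign of $w_n$ just before $T$ equals $(-1)^{S(w_n)}\operatorname{sign}w_n(t')$, so it is eventually constant too. This is impossible, because $w_n(T)$ is positive for infinitely many $n$ and negative for infinitely many $n$. We conclude that, for every $t'\in(0,T)$, each of the inequalities
\begin{equation}\label{io}
u_n(t')\ge P_n^{A_1}(t'),\qquad u_n(t')\le P_n^{A_2}(t')
\end{equation}
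holds for infinitely many $n$.

We now compare the rates of decay in $n$. For $U\in\{u,P^{A_1},P^{A_2}\}$ and $0<t<T$, let $\alpha_U^-(t)$ and $\alpha_U^+(t)$ be the lower and upper limits of $-2^{-n}\ln U_n(t)$ as $n\to\infty$. Both are non-negative. Use Lemma \ref{est}(ii) with $\varepsilon=\min\{1,U_n(t)\}$, letting first $k\to\infty$ and then $n\to\infty$. This gives
\begin{equation}\label{rates}
\alpha_U^+(t')\le\alpha_U^-(t)\qquad\text{if } t<t'<T,\quad t'-t\le1 .
\end{equation}
For $t<t'<t''<T$ with $t$ close to $T$, \eqref{io} and \eqref{rates} yield
\begin{equation}\label{chain}
\alpha^-_{P^{A_2}}(t'')\le\alpha_u^+(t'')\le\alpha_u^-(t')\le\alpha^+_{P^{A_1}}(t')\le\alpha^-_{P^{A_1}}(t).
\end{equation}
Here $\alpha^-_{P^A}(t)=\alpha(A(T-t))$, where
$$
\alpha(y):=\liminf_{n\to\infty}\big(-2^{-n}\ln H(q^ny)\big).
$$
The function $\alpha$ is non-decreasing and satisfies $\alpha(qy)=2\alpha(y)$. By \eqref{two}, it is positive and finite for $y>0$.

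Put $r=\sqrt{A_2/A_1}>1$ and take $T-t''=(T-t)/r$ in \eqref{chain}. We get $\alpha(ry)\le\alpha(y)$ for all small $y>0$. Finitely many iterations give $\alpha(qy)\le\alpha(y)$ for small $y$, a contradiction. Together with Steps 1 and 2, this proves that $q^{-n}u_n(T)\to A\in(0,+\infty)$.

\medskip
4. \emph{Proof of \eqref{scal}.} Set $u_j=0$ for $j<0$, and define
$$
X_k^n(y)=\frac1{Aq^n}\,u_{n+k}\Big(T-\frac y{Aq^n}\Big),\qquad k\le0,\quad 0\le y\le Aq^nT .
$$
Each $X^n$ solves $X_k'=X_k^2-\theta X_{k-1}^2$. This is a locally Lipschitz differential equation in the space of bounded sequences $(X_k)_{k\le0}$. By Step 3, $X^n(0)\to(q^k)_{k\le0}$ in that space. The solution with this initial value is $(q^kH(q^ky))_{k\le0}$, and it exists for all $y\ge0$. Hence $X_0^n\to H$ uniformly on bounded intervals.

Lemma \ref{est}(i) gives $X_0^n(y)\le C_\theta/y$, and $H(y)\le K/y$. So $X_0^n-H$ tends to zero uniformly on $[0,Aq^nT]$, which is \eqref{scal}.

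\medskip
5. \emph{The gelation time.} We have
$$
\frac{d}{dt}\sum_{k\le n}\theta^{-k}u_k=-\theta^{-n}u_n^2 .
$$
So the mass never increases. On $[0,T]$ we have $u_n\le Cq^n$ with $q^2<\theta$, so the mass is constant there.

Suppose that it is constant on $[0,T+h]$ for some $h>0$. We use an $L^2$ estimate of the kind found in \cite{EMP}. The tail masses $m_n=\sum_{k\ge n}\theta^{-k}u_k$ are now non-decreasing in time, and $\dot m_{k+1}=\theta^{-k}u_k^2$. For $T\le t<t'\le T+h$, Minkowski's inequality gives
$$
\sqrt{t'-t}\;m_n(t)\le\sum_{k\ge n}\theta^{-k}\|u_k\|_{L^2(t,t')}\le\sum_{k\ge n}\theta^{-k/2}\sqrt{m_{k+1}(t')}\le C\theta^{-n/2}\sqrt{m_n(t')}.
$$
Thus $V=\theta^nm_n$ satisfies $V(t')\ge c(t'-t)V(t)^2$, with $c$ independent of $n$. So $V$ doubles within the time $2/(cV)$. Since $V$ is bounded on $[T,T+h]$, we must have $h\le4/(cV(T))$. But $V(T)\ge u_n(T)\to\infty$, a contradiction.
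\end{proof}

\begin{remark}
The assumption $u_n(0)\to0$ cannot be replaced by boundedness. Take $u_n(0)=1$ for all $n$. By comparison, for $t<\kappa$ the values $u_n(t)$ increase with $n$ and do not exceed $\kappa/(\kappa-t)$. Their limit solves $\dot u=(\theta-1)u^2$, so it equals this bound. Hence $T=\kappa$ and $(T-t)u_n(t)\le\kappa$. By \eqref{max}, this is incompatible with \eqref{scal}.
\end{remark}

\begin{remark}
It is also expected in \cite{BNV} that the equilibrium $\kappa$ is unstable at $d=\bar d$. Our proofs neither use nor establish this.
\end{remark}

\section{Appendix}

The tails of $P^A$ are too thin to dominate slowly decaying data. We therefore perturb $P^A$ at the time $T$ so that, at earlier times, the solution has a tail of constant height.

\begin{lemma}\label{barrier}
Let $T>0$. For all small $a>0$, system \eqref{lat} has a positive solution $Q$ on $[0,T]$ such that
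\begin{itemize}
\item[(i)] $Q_0\le a$, and $Q_n>a\sqrt q$ for $n\ge1$;
\item[(ii)] $Q_n(T)\ge aq^n/2$ for $n\ge0$;
\item[(iii)] the $Q_n$ are uniformly bounded on $[0,T-\eta]$ for each $\eta\in(0,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the variable $s=T-t\in[0,T]$, in which the system reads $Q_n'=Q_n^2-\theta Q_{n-1}^2$ for $n\ge1$. Write $P_n(s)=aq^nH(aq^ns)$ and
$$
(\mathcal Lv)_n=v_n'-2P_nv_n+2\theta P_{n-1}v_{n-1}.
$$
We look for $Q_n=P_n+av_n+e_n$, where $\mathcal Lv=0$ and $v_0=e_0=0$. In particular $Q_0=P_0\le a$, and $Q_0$ increases in $t$. All constants below are independent of $a$ and $n$.

\medskip
1. \emph{The linear equation.} Put
$$
h(y)=2H(y)+\frac{2\theta}qH(y/q),\qquad G(y)=\int_0^yh,\qquad g(y)=\int_y^\infty h .
$$
By \eqref{two}, $G$ is bounded, $g\in L^2(0,\infty)$, and $g\le CH^\delta$ for some $\delta>0$. Let $\Gamma_{-1}=0$. For $k\ge0$, define $\Gamma_k$ by
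$$
\Gamma_k'(y)=2H(y)\Gamma_k(y)-\frac{2\theta}qH(y/q)\Gamma_{k-1}(y/q),
$$
with $\Gamma_0(0)=1$ and $\Gamma_k(0)=0$ for $k\ge1$. By induction, $|\Gamma_k|\le e^GG^k/k!$. Hence the limits $\ell_k=\Gamma_k(+\infty)$ exist, $\ell_0>0$, and
\begin{equation}\label{Gamma}
|\Gamma_k(y)|\le C2^{-k},\qquad |\Gamma_k(y)-\ell_k|\le C2^{-k}g(y).
\end{equation}

The function $\sum_k\ell_ke^{kx}$ is entire and tends to $\ell_0$ as $x\to-\infty$. So there is a least integer $m\ge0$ for which its $m$-th derivative at $0$, namely $\sum_k\ell_kk^m$, is nonzero. By the binomial formula, $\sum_{k\ge0}\ell_k(n-k)^m$ is then a nonzero number independent of $n$. Choose $B\in\R$ such that $B$ times this number equals $2q$.

Choose $n_1\ge1$ such that $|B|j^m\le q^j/2$ and $q^j\ge2q$ for $j\ge n_1$. Set $\beta_j=Bj^m$ for $j\ge n_1$, and $\beta_j=0$ for $j<n_1$. The functions
$$
v_n(s)=\sum_{k=0}^n\beta_{n-k}\Gamma_k(aq^ns)
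$$
satisfy $\mathcal Lv=0$, $v_0=0$ and $v_n(0)=\beta_n$. By \eqref{Gamma} and the choice of $B$,
\begin{equation}\label{vn}
|v_n(s)-2q|\le C2^{-n}+Cn^mg(aq^ns),\qquad n\ge1 .
\end{equation}

\medskip
2. \emph{A lower bound.} Let $y=aq^ns$, so that $a^{-1}P_n+v_n=q^nH(y)+v_n$. By \eqref{vn},
$$
q^nH(y)+v_n\ge
\begin{cases}
q^{n/2}-Cn^m&\text{if } H(y)\ge q^{-n/2},\\
2q-C2^{-n}-Cn^mq^{-\delta n/2}&\text{if } H(y)\le q^{-n/2}.
\end{cases}
$$
So there is $n_2$, independent of $a$, such that $a^{-1}P_n+v_n\ge q$ for all $n\ge n_2$. For $1\le n<n_2$, this expression tends to $q^n+\beta_n\ge q$ as $a\to0$, uniformly on $[0,T]$. Therefore
\begin{equation}\label{low}
P_n+av_n\ge(q-o(1))\,a\qquad\text{as } a\to0,
\end{equation}
uniformly in $n\ge1$ and $s\in[0,T]$.

\medskip
3. \emph{The nonlinear correction.} We define $e_n$, $n\ge1$, successively by
$$
(\mathcal Le)_n=R_n:=(av_n+e_n)^2-\theta(av_{n-1}+e_{n-1})^2,\qquad e_n(0)=0 .
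$$
Fix $N$, and suppose that $e_1,\dots,e_N$ exist on $[0,s_1]\subset[0,T]$. Put
$$
X=\max_{n\le N}\ \max_{0\le s\le s_1}|e_n(s)|\,e^{-2G(aq^ns)},\qquad R=\max_{1\le n\le N}\int_0^{s_1}|R_n|\,ds .
$$
Integrate the equation and use $G(y/q)\le G(y)$. With $y=aq^ns$, we find
$$
|e_n(s)|\le R+X\int_0^yhe^{2G}\le R+\tfrac12Xe^{2G(y)} .
$$
Hence $X\le2R$. By \eqref{vn}, for small $a$,
$$
\int_0^Tv_n^2\,ds\le C+Cn^{2m}\min\{1,(aq^n)^{-1}\}\le C|\ln a|^{2m}.
$$
For the last inequality, consider separately the cases $q^n\le a^{-2}$ and $q^n>a^{-2}$. It follows that
$$
X\le C_1\big(a^2|\ln a|^{2m}+X^2\big),
$$
where $C_1$ does not depend on $a$, $N$ or $s_1$.

The quantity $X$ is continuous in $s_1$ and vanishes at $s_1=0$. So, for small $a$, it never exceeds $2C_1a^2|\ln a|^{2m}$. Thus all $e_n$ exist on $[0,T]$, and $e_n=o(a)$ uniformly in $n$ and $s$.

Now (i) follows from \eqref{low}. Property (ii) holds because $Q_n=a(q^n+\beta_n)$ at $s=0$. Finally, for $s\ge\eta$ we have $P_n\le K/\eta$, and the $v_n$ are uniformly bounded by \eqref{vn} and \eqref{two}. This gives (iii).
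\end{proof}

\begin{thebibliography}{99}

\bibitem{BNV} M. Bonacini, B. Niethammer and J. J. L. Vel\'azquez,
\emph{Self-similar gelling solutions for the coagulation equation with diagonal kernel},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, \textbf{36} (2019), 705--744; arXiv:1711.02966.

\bibitem{BF} G. Breschi and M. A. Fontelos,
\emph{Self-similar solutions of the second kind representing gelation in finite time for the Smoluchowski equation},
Nonlinearity, \textbf{27} (2014), 1709--1745.

\bibitem{BP} E. Buffet and J. V. Pul\'e,
\emph{Gelation: the diagonal case revisited},
Nonlinearity, \textbf{2} (1989), 373--381.

\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame,
\emph{Gelation in coagulation and fragmentation models},
Comm. Math. Phys., \textbf{231} (2002), 157--188.

\bibitem{GPT} C. Gomez, H. Prado and S. Trofimchuk,
\emph{Separation dichotomy and wavefronts for a nonlinear convolution equation},
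J. Math. Anal. Appl., \textbf{420} (2014), 1--19.

\bibitem{KY} J. L. Kaplan and J. A. Yorke,
\emph{On the stability of a periodic solution of a differential delay equation},
SIAM J. Math. Anal., \textbf{6} (1975), 268--282.

\bibitem{Ley} F. Leyvraz,
\emph{Rigorous results in the scaling theory of irreversible aggregation kinetics},
J. Nonlinear Math. Phys., \textbf{12} (2005), suppl. 1, 449--465.

\bibitem{MS} J. Mallet-Paret and G. R. Sell,
\emph{The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay},
J. Differential Equations, \textbf{125} (1996), 441--489.

\bibitem{Ma} H. Matano,
\emph{Convergence of solutions of one-dimensional semilinear parabolic equations},
J. Math. Kyoto Univ., \textbf{18} (1978), 221--227.

\bibitem{MP} G. Menon and R. L. Pego,
\emph{Approach to self-similarity in Smoluchowski's coagulation equations},
Comm. Pure Appl. Math., \textbf{57} (2004), 1197--1232.

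\bibitem{Sm} J. Smillie,
\emph{Competitive and cooperative tridiagonal systems of differential equations},
SIAM J. Math. Anal., \textbf{15} (1984), 530--534.

\end{thebibliography}
\end{document}
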